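\documentclass[amsmath,amssymb,reprint,aps,prx]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Polynomial-time simulation of biclique quantum spin glasses\\ beyond the truncated Wigner approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Annealing of spin glasses on biclique graphs has been put forward as a task beyond classical computation, while numerical evidence suggests that the truncated Wigner approximation (TWA) reproduces it. Here we give a classical algorithm with a proof of accuracy. For $n$ qubits, any schedule of duration up to $(\ln n)^\alpha$ with $\alpha<1/2$, and any fixed $K$, it computes the few-spin correlation functions of a given random instance to error $n^{-K}$ in time polynomial in $n$. This covers the Edwards-Anderson order parameter, the Binder cumulant and their sample-to-sample fluctuations. The method is a loop expansion around belief propagation for spin trajectories. We also solve TWA for a two-pulse schedule and show that its error remains finite as $n\to\infty$.
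\end{abstract}

\maketitle

\emph{Introduction --}~Spin glass dynamics is one of the few problems on which analog quantum hardware has been claimed to outperform every classical method~\cite{king25}. Tensor networks have since reproduced much of the data on lattices~\cite{tindall}, but their cost grows exponentially with the connectivity, which leaves out the biclique graphs of Ref.~\cite{king25}. For these graphs Sels~\cite{sels} found that the discrete truncated Wigner approximation (TWA)~\cite{dtwa} tracks the order parameter of individual small samples, and does so better as the size grows. Variational Monte Carlo has also come close to the experiment~\cite{wiersema}. Both results are numerical, and neither comes with an error bound.

Analytical results on densely connected models fall into three groups. Disorder averages for circuits of fixed depth are known at infinite size, where every spin decouples into a spin-boson problem~\cite{basso,boulebnane}, and the averaged energy has been expanded in $1/n$~\cite{khan}. Local observables of all-to-all Hamiltonians can be estimated in polynomial time at constant evolution time and constant accuracy~\cite{lutz}, extending cluster expansions for bounded degree~\cite{wild}. Finally, single instances can be resolved for sparse random nonlocal Hamiltonians~\cite{ding} and for the Sachdev-Ye-Kitaev (SYK) model~\cite{swingle}. Schmidhuber and Zlokapa~\cite{sz} prove that any inverse polynomial accuracy is attainable for thermal expectation values of SYK, and they leave real times that grow with the system size as an open problem.

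An annealer that is run polynomially many times measures the correlations of one instance to inverse polynomial accuracy. Can a classical computer provably match this? I will show that it can, for annealing times up to almost $\sqrt{\ln n}$. After stating the result I will set up an expansion, bound its remainder, and show how to sum it. I then compare with TWA on a schedule for which TWA can be solved.

\emph{Problem --}~Prepare $n$ qubits in the $x$-polarized state and evolve them for a time $T$ with
\begin{equation}
H(t)=b(t)\sum_{e=ij}J_e\,\sigma^z_i\sigma^z_j-g(t)\sum_i\sigma^x_i .
\label{eq:H}
\end{equation}
The schedule obeys $|b|,|g|\le1$ and has efficiently computable integrals, but is otherwise arbitrary. The couplings are $J_e=\varepsilon_ea_e$, with independent uniform signs $\varepsilon_e$ and any fixed magnitudes satisfying
\begin{equation}
\sum_j a_{ij}^2\le1,\qquad 0\le a_e\le\eta .
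\label{eq:a}
\end{equation}
Every pair of spins counts as an edge, possibly with $a_e=0$. The biclique $K_{N,N}$ of Ref.~\cite{sels} has $n=2N$ and couplings uniform on $[-2/\sqrt N,2/\sqrt N]$. After conditioning on the magnitudes and changing the unit of energy, it satisfies Eq.~\eqref{eq:a} with $\eta=N^{-1/2}$. The $\pm J$ Sherrington-Kirkpatrick model is another example. The quantities of interest are the final correlators $G_S=\langle\prod_{i\in S}\sigma_i^z\rangle$.

\medskip\noindent\textbf{Theorem.} \emph{Fix $k,K\ge1$, $\gamma>0$ and $0<\alpha<1/2$. Let $\eta\le n^{-\gamma}$ and $T\le(\ln n)^\alpha$. There is a randomized classical algorithm that, given the couplings and a set $S$ of at most $k$ spins, returns $\hat G_S$ with}
\begin{equation}
\E\,|\hat G_S-G_S|^2\le n^{-2K}.
\label{eq:main}
\end{equation}
\emph{The average is over the signs and the random choices of the algorithm. The running time is polynomial in $n$, with a degree that depends only on $k,K,\alpha,\gamma$.}
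\medskip

Since $K$ is arbitrary, Markov's inequality and a union bound make all correlators of order up to $k$ accurate at once, on all but an inverse polynomial fraction of instances.

The overlap $q$ of two independent shots has moments $\langle q^2\rangle=n^{-2}\sum_{ij}\langle\sigma_i^z\sigma_j^z\rangle^2$ and $\langle q^4\rangle=n^{-4}\sum_{ijlm}\langle\sigma_i^z\sigma_j^z\sigma_l^z\sigma_m^z\rangle^2$. I keep the diagonal terms, so $\langle q^2\rangle\ge1/n$. The theorem with $k=4$ therefore gives both moments, and the Binder ratio $\langle q^4\rangle/\langle q^2\rangle^2$, to any inverse polynomial accuracy. The figure of merit in Ref.~\cite{sels} is the Pearson coefficient $\rho$ between estimated and exact order parameters. For any estimate $\hat X$ of $X$ one has $1-\rho\le2\,\E(\hat X-X)^2/{\rm Var}X$. Hence $1-\rho$ can be made smaller than any power of $1/n$ whenever the sample-to-sample variance is at least inverse polynomial.

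In the proof I take $n$ large, $T\ge1$ and $12T\eta\le1$. Small systems can be simulated directly, and short schedules can be padded.

\emph{Loop expansion --}~Split the evolution into $M$ layers. In layer $m$ the Ising term acts for a time $T/M$, with $b$ replaced by its mean over the layer. Then every spin is rotated by $e^{\ii\theta_m\sigma^x}$, where $\theta_m$ is the integral of $g$ over the layer. The Trotter error is $O(T^2n^4/M)$, so a polynomial $M$ makes it smaller than $n^{-K-1}$. From now on $G_S$ refers to this circuit.

A trajectory $z$ of one spin lists its values $z_m^\pm=\pm1$ on the forward and backward branch in each layer, and a common final value $z^\pm_{M+1}=z^f$. Its free amplitude is
\begin{equation}
\mu(z)=\frac12\prod_{m=1}^M\langle z^+_{m+1}|e^{\ii\theta_m\sigma^x}|z^+_m\rangle\langle z^-_{m+1}|e^{\ii\theta_m\sigma^x}|z^-_m\rangle^* .
\end{equation}
An edge $e=ij$ that is switched off at time $\tau$ contributes $\psi_e^\tau=\exp[-\ii J_ex^\tau(z_i,z_j)]$, where
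\begin{equation}
x^\tau(z,z')=\int_0^\tau\! b(t)\,[z^+(t)z'^+(t)-z^-(t)z'^-(t)]\,dt .
\end{equation}
I omit the superscript when $\tau=T$. For any assignment of factors $\phi_e(z_i,z_j)$ to the edges, define the amplitude
\begin{equation}
\A[\phi]=\sum_{z_1,\dots,z_n}\prod_i\mu(z_i)\prod_{i\in S}z_i^f\prod_e\phi_e .
\end{equation}
Then $G_S=\A[\psi]$.

The starting point is belief propagation for influence functionals~\cite{park}. Set $I^{(0)}_{j\to i}=1$ and
\begin{align}
\nu^{(r)}_{j\to i}(z)&=\mu(z)\prod_{l\ne i,j}I^{(r)}_{l\to j}(z),\nonumber\\
I^{(r+1)}_{j\to i}(z)&=\sum_{z'}\nu^{(r)}_{j\to i}(z')\,\psi_{ij}(z,z').
\label{eq:bp}
\end{align}
Thus $I^{(r)}_{j\to i}$ is the influence on spin $i$ of an auxiliary tree of $r$ generations, whose root is a copy of $j$ joined to $i$ by a single \emph{link}. Unitarity gives $\sum_z\nu^{(r)}_{j\to i}=1$. The Ising terms commute, so each layer spreads an operator by one generation, and the iteration is stationary from $r=M$ on. Call the result $I_{j\to i}$.

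Since $\mu$ is even under $z\to-z$, so by induction are all messages, and Eq.~\eqref{eq:bp} becomes
\begin{equation}
I^{(r+1)}_{j\to i}(z)=1+\sum_{z'}\nu^{(r)}_{j\to i}(z')\,[\cos(a_{ij}x(z,z'))-1].
\label{eq:bpcos}
\end{equation}
In particular, \emph{the messages do not depend on the signs}.

To \emph{cut} an edge is to replace $\psi_e$ by $c_e=I_{j\to i}(z_i)I_{i\to j}(z_j)$, so that each endpoint is attached to a private tree. Let $c_e^\tau$ be the same factor with both links switched off at time $\tau$. The difference is
\begin{equation}
\delta_e=\psi_e-c_e=\int_0^T\partial_\tau(\psi_e^\tau-c_e^\tau)\,d\tau .
\label{eq:delta}
\end{equation}
I call an edge \emph{active at time $\tau$} if it carries either $\partial_\tau(\psi_e^\tau-c_e^\tau)$ or $\partial_\tau\psi_e^\tau$. The analysis rests on three facts.

(i) \emph{Unitarity.} Call a factor \emph{elementary} if it arises from $\psi_e$ or $c_e$ by two operations. One multiplies the coupling of the edge, or of either link, by a function of time with values in $[-1,1]$. The other inserts operators $\sigma^z$ at the ends of the edge or links, at any times and on either branch. If all factors are elementary then $|\A|\le1$, because $\A$ is a matrix element of a product of unitaries.

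(ii) \emph{Leaves vanish.} Suppose that $j\notin S$, that $ij$ carries $\delta_{ij}$, and that all other edges at $j$ are cut. Then $\A=0$. Indeed, the sum over $z_j$ turns the $\psi_{ij}$ term into $I_{j\to i}(z_i)$ by Eq.~\eqref{eq:bp}, and it turns the $c_{ij}$ term into $I_{j\to i}(z_i)$ by unitarity.

(iii) \emph{Causality.} Suppose that $ij$ is active at time $\tau$ and that $i,j\notin S$. Suppose also that every other edge at $i$ or $j$ is cut, is active at an earlier time, or carries $\psi^u$ with $u\le\tau$. Then $\A=0$. Indeed, the derivative inserts at time $\tau$ a commutator with an operator acting on $i$, $j$ and their trees. Afterwards this group evolves unitarily on its own and is traced out, and the partial trace of the commutator is zero.

For an edge set $F$, let $V(F)$ consist of $S$ and the endpoints of $F$. Call $F$ \emph{anchored} if each of its components meets $S$. Then $\beta(F)=|F|-|V(F)\setminus S|$ counts its independent loops, with $S$ regarded as one vertex. Define
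\begin{equation}
w(F)=\sum_{z}\prod_{i\in V(F)}\!\Big[\mu(z_i)\!\prod_{j:\,ij\notin F}\!I_{j\to i}(z_i)\Big]\prod_{i\in S}z_i^f\prod_{e\in F}\delta_e ,
\label{eq:w}
\end{equation}
where only the trajectories in $V(F)$ are summed. These are terms of the loop series of Chertkov and Chernyak~\cite{cc}. Let $W$ be the sum of $w(F)$ over anchored $F$ with $|F|<d$ and $\beta(F)<\ell$.

Loop corrections to real-time messages are used numerically in Ref.~\cite{park} and proposed for high degree in Ref.~\cite{chertkov}. Convergence theorems for tensor networks assume that the loops decay~\cite{midha}. The following bound needs no such assumption. Here $\|\cdot\|_2$ is the root mean square over the signs, and $C$ denotes constants that depend only on $k$ and $\ell$.

\medskip\noindent\textbf{Proposition.} \emph{For all $d,\ell\ge1$,}
\begin{equation}
\|G_S-W\|_2\le(CT^2)^d\Big[\frac1{d!}+e^{CT^2}\eta^\ell\Big].
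\label{eq:rem}
\end{equation}

To apply it, take $d=\lceil\kappa\ln n/\ln\ln n\rceil$. Then $d!=n^{\kappa-o(1)}$ and $T^{2d}\le n^{2\alpha\kappa+o(1)}$, while $C^d$ and $e^{CT^2}$ are $n^{o(1)}$. Choosing constants with
\begin{equation}
(1-2\alpha)\kappa>K+1,\qquad\gamma\ell>K+1+2\alpha\kappa
\label{eq:par}
\end{equation}
makes the error smaller than $n^{-K-1}$. A bounded number of loops is therefore enough.

\emph{Truncation error --}~I will write $G_S-W$ as a sum over paths in which the rest of the system keeps evolving unitarily. This follows the idea of the irreducible paths used to bound operator growth~\cite{chenlucas,chen}.

Consider a sequence $\omega=(e_1,\dots,e_L)$ of distinct edges, each of which touches $S$ or an earlier edge. An edge either brings in a new vertex or joins two vertices already present, in which case I call it \emph{closing}. An \emph{ear} is a block of consecutive edges in which every edge but the last brings in a new vertex, from which the next edge starts. If $\omega$ splits into $h$ ears, then no vertex lies on more than $3h$ of its edges.

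\medskip\noindent\textbf{Lemma.} \emph{Let $\omega$ range over a set of sequences with $L$ edges, at most $h\le2\ell$ ears and at least $\beta$ closing edges. For each $\omega$ let $\tau=(\tau_1,\dots,\tau_L)$ range over a set of volume at most $\mathcal V$. Let $\A_{\omega\tau}$ be an amplitude in which $e_s$ is active at time $\tau_s$ and every other edge carries $c_e$ or some $\psi_e^u$. If none of these choices depends on the signs, then}
\begin{equation}
\Big\|\sum_\omega\int\A_{\omega\tau}\,d\tau\Big\|_2\le\mathcal V\,(CT)^L\eta^\beta .
\label{eq:lemma}
\end{equation}

\emph{Proof.} Say that a factor has weight at most $\lambda$ if it is a sum or integral of elementary factors with total absolute coefficient at most $\lambda$. Multiplying by $x^u$ increases the weight by at most a factor $2T$, and multiplying by $\dot x=\partial_\tau x^\tau$ by at most a factor $2$. Split each factor into its even and odd parts in $\varepsilon_e$, and use $\sin(ax)=ax\int_0^1\cos(sax)\,ds$.

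For $\psi^u_e$ and $c_e$, the even part has weight at most $1$ and the odd part at most $2Ta_e$. In
\[
\partial_\tau\psi_e^\tau=-a_e\dot x\sin(a_ex^\tau)-\ii\varepsilon_ea_e\dot x\cos(a_ex^\tau)
\]
the weights are at most $4Ta_e^2$ and $2a_e$. The factor $\partial_\tau c_e^\tau$ is even, and each of its two links contributes at most $4Ta_e^2$. An active edge thus has even weight at most $12Ta_e^2$ and odd weight at most $2a_e$.

Now average $\A_{\omega\tau}\A^*_{\omega'\tau'}$ over the signs. Each sign appears only in the two factors of its own edge, so the average can be taken edge by edge, and it pairs even with even and odd with odd. There are three cases. An edge active in neither amplitude gives an average of elementary pairs, of weight $1$. An edge active in one of them has weight at most $12Ta_e^2+4Ta_e^2$. An edge active in both has weight at most $144T^2a_e^4+4a_e^2\le5a_e^2$. With $p_e=16Ta_e^2\le1$, fact (i) bounds the square of the left side of Eq.~\eqref{eq:lemma} by
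\[
\mathcal V^2\sum_\omega\prod_{e\in\omega}p_e\sum_{\omega'}\prod_{e\in\omega'\setminus\omega}p_e .
\]

The \emph{pattern} of a sequence records the lengths of its ears, which of them close, and the vertices at which they start and close, labeled by order of appearance. There are at most $C^L$ patterns, since their number is polynomial in $L$. Given the pattern, only the new vertices remain to be summed. In $\omega'$ a new vertex contributes at most $16T+3h$, where $3h$ accounts for edges shared with $\omega$, and a closing edge contributes at most $1$. In $\omega$ a new vertex contributes at most $16T$ and a closing edge at most $16T\eta^2$. Multiplying these bounds proves the lemma. \hfill$\square$

\medskip
\emph{Proof of the proposition.} Start from $\A[\psi]$, call all edges \emph{open}, and let $V$ be the set $S$ in a fixed order. Take the most recently added vertex of $V$ that has an open edge, and split its first open edge as $\psi_e=c_e+\delta_e$. In the first branch the edge is cut. In the second it is appended to a sequence $\omega$, and its endpoints are added to $V$. Repeat this in each branch. A branch is \emph{stopped} as soon as $\omega$ has $d$ edges or $\ell$ closing edges. Otherwise it is \emph{finished} when no open edge touches $V$.

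In a finished branch the spins outside $V$ sum to $1$ by unitarity, which leaves $w(F)$ with $F$ the edge set of $\omega$. The number of closing edges equals $\beta(F)$. Every anchored $F$ with $|F|<d$ and $\beta(F)<\ell$ occurs exactly once, in the branch that selects $\delta_e$ precisely for $e\in F$. The finished branches therefore add up to $W$, and the stopped branches to $G_S-W$.

A stopped branch is determined by its sequence $\omega$. If some $e_s$ brings in a new vertex and $e_{s+1}$ does not start there, then all other edges at that vertex are cut, and the branch vanishes by (ii). So we may assume that $\omega$ consists of at most $\ell$ ears. Use Eq.~\eqref{eq:delta} to make its edges active at times $\tau_1,\dots,\tau_L$, ignoring ties, which have measure zero. Call an active edge \emph{exposed} if it does not touch $S$ and is later than every other active edge with which it shares a vertex. Exposed edges are vertex disjoint. The terms fall into three classes.

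(a) \emph{There are $\ell$ closing edges.} The lemma with $\mathcal V=T^L$, summed over $L\le d$, gives $(CT^2)^d\eta^\ell$. In all remaining terms $L=d$.

(b) \emph{Fewer than $2\ell$ edges are exposed.} At most $6\ell^2$ edges touch the first or last vertex of an ear. Any other edge at which the sequence $\tau_1,\dots,\tau_d$ has a local maximum is exposed. The sequence thus has at most $P=6\ell^2+2\ell$ interior maxima, and it splits into at most $2P+2$ alternating monotone runs. The ordering of the times is determined by the direction of the first run and by the run to which each rank belongs. Hence $\mathcal V\le2(2P+2)^dT^d/d!$, and the lemma gives $(CT^2)^d/d!$.

(c) \emph{At least $2\ell$ edges are exposed.} Here causality forces additional loops. Each open edge $f$ carries $\psi_f^{u_f}$, initially with $u_f=T$. Take the first exposed edge, with time $\tau$, and let $B$ be the set of open edges at its two endpoints. Then
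\begin{align}
\prod_{f\in B}\psi_f^{u_f}&=\prod_{f\in B}\psi_f^{\min(u_f,\tau)}\nonumber\\
&+\sum_{\substack{f\in B\\u_f>\tau}}\int_\tau^{u_f}\!dt\,\partial_t\psi_f^t\prod_{f'\in B\setminus f}\psi_{f'}^{\min(u_{f'},t)} .
\label{eq:fwd}
\end{align}
The first term gives zero by (iii). In the others an edge $f=jl$, with $j$ on the exposed edge, has become active at a time $t>\tau$. Append it to $\omega$. All other edges at $j$ are now cut, active earlier, or switched off by time $t$.

If $l$ is a new vertex, apply Eq.~\eqref{eq:fwd} again, with $t$ in place of $\tau$ and with $B$ the open edges at $l$. The first term vanishes by (iii), now applied to $f$. Continue until a closing edge appears, which must happen because the graph is finite. This round has appended one closed ear with increasing times.

Apart from new vertices, the ear touches only its starting and closing vertex. So all but at most two of the exposed edges remain exposed, and we can carry out $\ell$ rounds. Each resulting term is determined by its sequence and times. It has at most $2\ell$ ears and at least $\ell$ closing edges. If the new ears have lengths $L_1,\dots,L_\ell$, then $\mathcal V\le T^d\prod_rT^{L_r}/L_r!$. By the lemma, class (c) contributes at most
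\[
(CT^2)^d\eta^\ell\Big[\sum_{L\ge1}\frac{(CT^2)^L}{L!}\Big]^\ell .
\]
Adding the three classes and enlarging $C$ gives Eq.~\eqref{eq:rem}. \hfill$\square$

\medskip
\emph{Evaluation --}~As it stands, $W$ involves exponentially many trajectories and up to $n^{d}$ choices of vertices. Both can be sampled. For a function of one or two trajectories, let $\|\cdot\|_1$ be the sum of the absolute coefficients of its expansion in monomials of the spin values. This norm is submultiplicative and bounds the function pointwise. Since $\|x^\tau\|_1\le2T$ and $2Ta\le1/6$,
\begin{equation}
\|\cos(ax)-1\|_1\le3T^2a^2,\quad\|\sin(ax^\tau)\|_1\le\tfrac52Ta .
\label{eq:trig}
\end{equation}
For any monomial $\chi$ and any set $B$ of neighbors of $j$, unitarity gives
\begin{equation}
\Big|\sum_z\mu\,\chi\prod_{l\in B}I^{(r)}_{l\to j}\Big|\le1 .
\label{eq:unit}
\end{equation}
This remains true if the trees have different depths or their links are switched off early.

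\emph{Step 1: few iterations suffice.} Let $E_r(t)$ be the maximum of $|\sum_z(\nu^{(r+1)}_{j\to i}-\nu^{(r)}_{j\to i})\chi|$ over $i,j$ and over monomials in the layers that begin by time $t$. Then $E_0\le2$. In these sums the links at $j$ can be switched off at time $t$, because the later evolution cancels between the two branches.

A message whose link is switched off at $t$ equals $1-\int_0^td\tau\sum_{z'}\nu\,a\dot x\sin(ax^\tau)$. The function $a\dot x\sin(ax^\tau)$ has norm at most $5Ta^2$ and involves only layers that begin by $\tau$. Two successive messages $I^{(r+1)}$ and $I^{(r)}$ of this kind therefore differ in norm by at most $5Ta^2\int_0^tE_{r-1}$. Replacing the messages at $j$ one at a time, and using Eqs.~\eqref{eq:a} and \eqref{eq:unit}, gives
\[
E_r(t)\le5T\int_0^tE_{r-1}(\tau)\,d\tau\le\frac{2(5Tt)^r}{r!} .
\]
Summing the differences over $r\ge D$ yields
\begin{equation}
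\|I^{(D)}_{j\to i}-I_{j\to i}\|_1\le2a_{ij}^2\,e^{5T^2}(5T^2)^D/D! .
\label{eq:conv}
\end{equation}

\emph{Step 2: few trajectories suffice.} Generate each branch of a trajectory from a uniform initial value, flipping after layer $m$ with probability $|\sin\theta_m|/(|\sin\theta_m|+|\cos\theta_m|)$. Give the sample weight zero if the two final values disagree, and otherwise $\mu$ divided by its probability. All weights are at most $2e^{2T}$ in modulus. Let $\hat\mu$ be the weighted empirical measure of $R$ samples.

For $r\le M$ there are $2^{O(n+M)}$ sums of the form \eqref{eq:unit}, and each averages a function bounded by $1$. By Hoeffding's inequality, an $R$ polynomial in $n$, $M$, $e^T$ and $1/\zeta$ makes $\hat\mu$ reproduce all of them to within $\zeta\le1$, except with probability $e^{-n}$. Assume that this happens.

Iterate Eq.~\eqref{eq:bpcos} $D$ times with $\hat\mu$ in place of $\mu$, and call the results $\hat I$. They need to be stored only on the $R$ samples. Suppose that $\|\hat I_{l\to j}-I^{(r)}_{l\to j}\|_1\le ya_{lj}^2$ for all $l$, with $y\le1$. Expanding the product in these differences gives
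\begin{align}
&\Big|\sum_z\hat\mu\chi\prod_{l\in B}\hat I_{l\to j}-\sum_z\mu\chi\prod_{l\in B}I^{(r)}_{l\to j}\Big|\nonumber\\
&\qquad\le\zeta+(1+\zeta)(e^y-1)\le\zeta+4y .
\label{eq:pert}
\end{align}
By Eq.~\eqref{eq:trig}, the error parameter after $r$ iterations obeys $y_{r+1}\le3T^2(\zeta+4y_r)$ with $y_0=0$. Hence $y_D\le(15T^2)^D\zeta$.

Take $D$ to be a large constant times $\ln n/\ln\ln n$. Then Eq.~\eqref{eq:conv} is below any prescribed power of $1/n$, while $(15T^2)^D$ is polynomial. An inverse polynomial $\zeta\le y$ thus achieves
\begin{equation}
\|\hat I_{j\to i}-I_{j\to i}\|_1\le ya_{ij}^2,\qquad y=n^{-K-2\kappa-1}.
\end{equation}
All iterates stay within $1/2$ of $1$. The algorithm returns $0$ if it finds otherwise.

\emph{Step 3: the errors do not accumulate.} Define $\hat w(F)$ and $\hat W$ with $\hat\mu$ and $\hat I$. The odd part of $\hat\delta_e$ is exact and has norm at most $3Ta_e$. Its even part has norm at most $CT^2a_e^2$ and error at most $Cya_e^2$. By Eqs.~\eqref{eq:unit} and \eqref{eq:pert}, the sum over one vertex in Eq.~\eqref{eq:w} maps any monomial to a number of modulus at most $2$, with error at most $5y$. The coefficient of $\prod_{e\in F_1}\varepsilon_e$ in $\hat w(F)$ is therefore at most
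\[
C^d\prod_{e\in F_1}Ta_e\prod_{e\in F\setminus F_1}T^2a_e^2 .
\]
Changing the at most $2d+k$ factors one at a time shows that $\hat w(F)-w(F)$ obeys the same bound with an extra factor $y$.

Averaging over the signs now gives $|\E\,\hat w(F)\hat w(F')^*|\le C^d\prod_{e\in F\cup F'}2T^2a_e^2$. The union $F\cup F'$ is anchored, has at most $2d$ edges, and arises from at most $3^{2d}$ pairs. It can be built by attaching edges one at a time to at most $k+2d$ vertices. By Eq.~\eqref{eq:a},
\begin{equation}
\sum_{F,F'}|\E\,\hat w(F)\hat w(F')^*|\le(CdT^2)^{2d}\le n^{4\kappa}.
\label{eq:crude}
\end{equation}
The same argument gives $\|\hat W-W\|_2\le yn^{2\kappa}=n^{-K-1}$.

\emph{Step 4: summing over subgraphs.} I use color coding~\cite{ayz}, as has been done for sums over self-avoiding walks in statistical inference~\cite{hs}. Give each spin outside $S$ one of $d$ colors at random. Call $F$ colorful if its vertices outside $S$ have distinct colors. This has a probability $P_F\ge e^{-d}$ that depends only on their number. Then
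\[
Y=\sum_{F\ \rm colorful}\hat w(F)/P_F ,
\]
with $F$ restricted as in $W$, is an unbiased estimate of $\hat W$. Equation~\eqref{eq:crude} gives $\E|Y|^2\le e^{2d}n^{4\kappa}$. The mean of $Y$ over polynomially many colorings therefore has root mean square error at most $n^{-K-1}$.

To compute $Y$, write $\hat w(F)$ as a sum over trajectories of vertex factors $\hat\mu(z_i)\prod_{j\ne i}\hat I_{j\to i}(z_i)$, times $z_i^f$ on $S$, and edge factors $\psi_e/\hat c_e-1$. These factors do not depend on $F$. Replacing each spin outside $S$ by its color maps a colorful $F$ to a graph on $S\cup\{1,\dots,d\}$ with fewer than $d$ edges. There are at most $(k+d)^{2d}=n^{O(1)}$ such graphs.

For each of them, every color that occurs is summed over the spins of that color and over the $R$ trajectories. These spins are automatically distinct. Removing $S$ and fewer than $\ell$ further vertices leaves a forest. After fixing the variables on the removed vertices, the forest can be summed leaf by leaf, at a total cost of $O(d)(nR)^{k+\ell+2}$ operations per graph. Polynomially many bits of precision suffice throughout.

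The algorithm returns the real part of the mean of $Y$, clipped to $[-1,1]$. The Trotter, truncation, message and coloring errors are each $O(n^{-K-1})$, and a failure in Step 2 adds at most $4e^{-n}$ to the mean square error. This proves the theorem. \hfill$\square$

\medskip
\emph{Benchmark --}~Could TWA itself become exact at large size? It cannot in general, as the following schedule shows. Take $K_{N,N}$ with independent symmetric couplings of size $O(N^{-1/2})$ and variance $v/N$, so that $v=4/3$ in Ref.~\cite{sels}. Apply the Ising term for a time $t_1$, rotate all spins by $\pi/2$ about $x$, and apply the Ising term for a time $t_2$. The rotation maps $(s^y,s^z)$ to $(-s^z,s^y)$. The final transverse magnetization of spin $i$ is
\begin{equation}
m_x={\rm Re}\,\Big\langle(\sigma_i^x-\ii\sigma_i^z)\prod_je^{2\ii t_2J_{ij}\sigma_j^y}\Big\rangle ,
\label{eq:mx}
\end{equation}
evaluated after the first pulse. The same formula holds in TWA with classical spins.

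Fix the values $z_l$ of $\sigma^z$ on the side that contains $i$. The spins $j$ on the other side then precess independently in the fields $h_j=J_{ij}z_i+h_j'$, where $h_j'=\sum_{l\ne i}J_{lj}z_l$. In the $\sigma_i^z$ term of Eq.~\eqref{eq:mx}, spin $j$ contributes
\[
\cos(2t_2J_{ij})+\ii\sin(2t_2J_{ij})\sin(2t_1h_j).
\]
The disorder average of this is $1+(\ii z_i\lambda-2vt_2^2)/N+o(1/N)$, with
\begin{equation}
\lambda=4vt_1t_2\,e^{-2vt_1^2}.
\end{equation}
In the $\sigma_i^x$ term $z_i$ is opposite on the two branches, and spin $j$ contributes
\[
\cos(2t_2J_{ij})\cos(2t_1J_{ij})+\ii\sin(2t_2J_{ij})\sin(2t_1h_j').
\]
Its average is $1-2v(t_1^2+t_2^2)/N+o(1/N)$. Different $j$ involve independent couplings, so
\begin{equation}
\E\,m_x\to e^{-2vt_2^2}\big[e^{-2vt_1^2}+\sin\lambda\big].
\end{equation}

In TWA the spins start at $(1,y_j,z_j)$ with independent random signs $y_j,z_j$. After the first pulse $s_j^y=\sin(2t_1h_j)+y_j\cos(2t_1h_j)$. Averaging over $y_i$ and over the $z_j$ on the opposite side replaces $s_i^x$ by $\prod_j\cos(2t_1J_{ij})$. Since $(s_j^y)^2$ averages to $1$ over $y_j$, the mean of $e^{2\ii t_2J_{ij}s_j^y}$ is again $1+(\ii z_i\lambda-2vt_2^2)/N+o(1/N)$. This time the phase $e^{\ii z_i\lambda}$ enters both terms, and it multiplies the first by $\cos\lambda$. Hence
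\begin{equation}
\E\,[m_x-m_x^{\rm TWA}]\to\Delta=e^{-2v(t_1^2+t_2^2)}(1-\cos\lambda).
\label{eq:gap}
\end{equation}
For $vt_1^2=1/8$ and $vt_2^2=1/2$ this is about $0.08$.

The origin of the error is the reaction field that a spin receives back from its neighbors. A classical spin always produces one. For a quantum spin it is absent when the two branches carry opposite values. This is in line with the observation of Ref.~\cite{boulebnane} that the effective fields at different times do not commute.

The error also reaches the Ising correlations. In both theories $\partial_{t_2}m_x=-2\langle h_i\sigma_i^y\rangle$ at the final time. The expansions above are uniform for bounded complex $t_2$, so their limits can be differentiated. Now end the schedule with a rotation by $\pm\pi/4$ about $x$. The Ising energies for the two choices differ by $\sum_i\langle h_i\sigma_i^y\rangle$. For at least one of them TWA therefore misses the mean energy per spin by at least $|\partial_{t_2}\Delta|/4-o(1)$, and $\partial_{t_2}\Delta\ne0$ for $t_1>0$ and small $t_2>0$. By the Cauchy-Schwarz inequality, its root mean square error in $\langle\sigma_i^z\sigma_j^z\rangle$ on the edges of $K_{N,N}$ is then at least of order $N^{-1/2}$, however many trajectories are used. On the same schedule the theorem gives $N^{-K}$ for every $K$.

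\emph{Discussion--}~For annealing times up to $(\ln n)^\alpha$ with $\alpha<1/2$, measuring few-spin correlations of a dense random-sign spin glass offers no superpolynomial quantum advantage. This holds for typical individual instances and at any accuracy that polynomially many shots can deliver. It replaces the numerical evidence of Ref.~\cite{sels} by a proof in this time window, using a method that is free of the bias in Eq.~\eqref{eq:gap}. That bias was computed for a pulsed schedule. It does not contradict the benchmarks of Ref.~\cite{sels}, nor the possibility that TWA gives the correct critical exponents.

The result has clear limits. The degree of the polynomial is large, and I make no claim about the practical cost at the sizes of Ref.~\cite{king25}. The algorithm computes correlations and does not sample bit strings. The proof uses the absence of a longitudinal field. Finally, it does not reach the Kibble-Zurek regime, where the annealing time grows as a power of $n$. The restriction on $T$ arises because each edge of an ear comes with two time integrals, only one of which is ordered by causality. Whether the factor $e^{CT^2}$ can be improved to $e^{CT}$, as one would want for times of order $\ln n$, remains open.

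\end{document}
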